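# Wasserstein Sensitivity of Lyapunov Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov exponents of a product of independent random matrices can jump under perturbations of the matrix law which are arbitrarily small in Wasserstein distance. We determine at which laws this happens. For laws on any compact set of invertible matrices, in any dimension, we give a necessary and sufficient condition for continuity of the Lyapunov spectrum. For laws with unbounded support we show that a simple top exponent is continuous exactly when the fast invariant subspace has larger dimension than the slow one. In both settings a spectral gap leads to a dichotomy: either a pointwise Hölder estimate holds, or adding a single rare matrix produces a jump. Neither irreducibility nor convergence of supports is assumed. The analysis combines the propagation of couplings through locally Hölder maps with an induction over almost invariant subspaces.

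## 1 Introduction

The long-time behavior of a linear system $v_n=A_nv_{n-1}$ with independent, identically distributed coefficients is governed by its Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$. These are functionals of the law $\mu$ of $A_1$, which in applications is known only approximately. Kifer [14] observed in 1982 that the exponents need not be stable: mixing an arbitrarily rare rotation into a diagonal system can change them by a fixed amount. Furstenberg and Kifer [11] and Hennion [13] then showed that irreducibility prevents this for $\lambda_1$.

This work settles the question left open by these results: *at which laws is the Lyapunov spectrum continuous under weak convergence on a compact set of matrices?* To our knowledge, no necessary and sufficient condition was available for $d\ge3$. We measure perturbations in Wasserstein distance alone, without asking that supports converge, for three reasons:

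1. On a compact set this distance describes weak convergence, the setting of Kifer's example.
2. A finite sample does not control events of very small probability, so it does not control the support.
3. An unbounded law is at infinite Hausdorff distance from all its truncations.

The answer involves two invariant subspaces of $\mu$, a slow subspace $L$ and a fast subspace $U$. Suppose that $\lambda_1>\lambda_2$. If an admissible matrix maps $U$ into $L$, then $\lambda_1$ jumps (Proposition 3.1). Our main result is that this is the only obstruction, and that a Hölder estimate holds in its absence (Theorem 3.2). For unbounded laws the criterion becomes $\dim U>\dim L$ (Corollary 3.3). Passing to exterior powers, we characterize all continuity points of the spectrum on any compact set, with no simplicity assumption (Theorem 3.4).

One ingredient is an idea of Ernst, Pichler and Sprungk [9]: a coupling of two input laws can be pushed through a merely locally Hölder map, provided the local constant is integrable. This controls one step of the system, and also a number of steps logarithmic in the size of the perturbation. To reach infinite time we use the following alternative at each time scale. Either every vector soon leaves the vicinity of $L$, or the perturbed law has an almost invariant subspace. In the second case it can be coupled, far more accurately, with a law having a larger invariant subspace, and we argue by induction.

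We briefly review earlier work, which follows two lines.

The first assumes some form of irreducibility. Continuity of $\lambda_1$ when $L=\{0\}$, and by transposition when $U=\mathbb R^d$, goes back to [11, 13]. Hölder estimates under such conditions are due to Le Page [15], Baraviera and Duarte [3] and, for noncompact supports, Duarte and Graxinha [7]. Sánchez and Viana [17] give examples of Wasserstein discontinuity for noncompact supports.

The second line allows reducible laws but requires compact supports converging in Hausdorff distance. Continuity was proved by Bocker and Viana [6] for $d=2$ and by Avila, Eskin and Viana [2] for all $d$. Pointwise Hölder continuity of a simple top exponent in the Wasserstein–Hausdorff distance was proved by Tall and Viana [18] for $d=2$, by Barreto, Sánchez, Tall and Viana [4] for $\dim L\le1$, and by Barrientos [5] in general. We do not use these theorems. Corollary 3.5 strengthens them by removing the Hausdorff distance from the estimate.

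Several of our tools are borrowed. The subspaces $L$ and $U$ come from [11] and from Aoun and Guivarc'h [1]. Contraction on average is Le Page's method. Drift functions near $L$ are central to [2]. Multiplying nearly rank-one blocks is an elementary form of the avalanche principle [12, 8].

**Outline of the paper.** Section 2 describes the setting. Section 3 contains the sensitivity results, and Section 4 proves the Hölder estimate. Section 5 concludes. Standard estimates for the unperturbed law are proved in the appendix.

## 2 Linear Systems With Random Coefficients

Let $V=\mathbb R^d$, $d\ge2$, and $G=\mathrm{GL}(V)$. Put $N(A)=\max(\|A\|,\|A^{-1}\|)$ and $\ell=\log N$. We write $\Pi_F$ for the orthogonal projection onto a subspace $F$.

For a law $\nu$ on $G$ with $\int\ell\,d\nu<\infty$, let $B_1,B_2,\dots$ be independent with law $\nu$, and put $B^{(n)}=B_n\cdots B_1$. For the reference law $\mu$ we write $A_n$ and $A^{(n)}$. By the Furstenberg–Kesten theorem [10], in its subadditive form,

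$$\frac1n\log\|\wedge^kB^{(n)}\|\longrightarrow\Lambda_k(\nu):=\lambda_1(\nu)+\dots+\lambda_k(\nu)=\inf_n\frac1n\mathsf E\log\|\wedge^kB^{(n)}\| \tag{2.1}$$

almost surely and in $L^1$. The law $\nu^\top$ of $B_1^\top$ has the same exponents.

### 2.1 Slow and Fast Subspaces

We use three results of Furstenberg and Kifer [11].

- **(F1)** Some $\nu$-stationary law $\eta$ on projective space satisfies $\iint\log(|Bv|/|v|)\,d\nu\,d\eta=\lambda_1(\nu)$.
- **(F2)** There is a proper invariant subspace $L(\nu)$ on which the top exponent is less than $\lambda_1(\nu)$, such that $\frac1n\log|B^{(n)}v|\to\lambda_1(\nu)$ almost surely for each $v\notin L(\nu)$.
- **(F3)** If $F$ is invariant, then $\lambda_1(\nu)$ is the larger of the top exponents on $F$ and on $V/F$.

The *slow* and *fast* subspaces of $\mu$ are

$$L:=L(\mu),\qquad U:=L(\mu^\top)^\perp .$$

Both are invariant. The top exponents on $L$ and on $V/U$, when these spaces are nonzero, are Lyapunov exponents of $\mu$ below $\lambda_1$. They are therefore at most $\lambda_2$. By (F3), $U\not\subset L$.

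**Two uncoupled subsystems.** As a running example take $A=\operatorname{diag}(a,a')$ on $\mathbb R^m\oplus\mathbb R^{m'}$ with $m,m'\ge1$. Assume that $a$ acts irreducibly and has a simple top exponent exceeding that of $a'$. Then $U=\mathbb R^m$ and $L=\mathbb R^{m'}$. An unbounded instance is a standard Gaussian matrix $a$, whose exponents are simple [16], together with a small multiple $a'$ of another one.

### 2.2 Propagation of Uncertainty Over One Step

We use the Wasserstein distance

$$\mathsf w(\mu,\nu):=\inf_\pi\iint\min(1,\|A-B\|)\,\pi(dA,dB),$$

where $\pi$ ranges over the couplings of $\mu$ and $\nu$. It metrizes weak convergence and is dominated by the usual $p$-Wasserstein distances, so our upper bounds hold for those as well. Bounded support is replaced by the condition

$$\int N^\theta\,d\nu\le M,\qquad\text{with }\theta\in(0,1]\text{ and }M<\infty\text{ fixed}. \tag{2.2}$$

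Write $\mathcal T_\nu f(v)=\int f(Bv)\,d\nu(B)$. The next lemma adapts the local Hölder theorem of [9].

**Lemma 2.1 (One-step sensitivity).** *Let $\mu,\nu$ satisfy (2.2) and let $0<\alpha\le\theta/8$. Let $f(v)=f_0(v/|v|)$ or $f(v)=\log|v|+f_0(v/|v|)$, where $f_0$ is $\alpha$-Hölder with constant $H\ge1$. Then*

$$|\mathcal T_\mu f-\mathcal T_\nu f|\le C(\alpha,M)\,H\,\mathsf w(\mu,\nu)^\alpha .$$

*Proof.* Put $D=\min(1,\|A-B\|)$ and $\mathcal N=N(A)N(B)$, so that $\|A-B\|\le2\mathcal ND$. For a unit vector $v$, the normalizations of $Av$ and $Bv$ differ by at most $4\mathcal N^2D$. The logarithms of their lengths differ by at most $\log(1+2\mathcal N^2D)$. Hence

$$|f(Av)-f(Bv)|\le CH\mathcal N^{2\alpha}D^\alpha .$$

Under any coupling, the Cauchy–Schwarz and Jensen inequalities bound the expectation of the right side by $CHM^{1/2}(\mathsf ED)^\alpha$. ∎

## 3 Sensitivity of Lyapunov Exponents

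### 3.1 Sensitivity to Rare Events

We begin with the general form of Kifer's example.

**Proposition 3.1 (Jump under contamination).** *Let $\int\ell\,d\mu<\infty$ and $\Gamma:=\lambda_1(\mu)-\lambda_2(\mu)>0$. If $R\in G$ satisfies $RU\subset L$, then $\nu_\varepsilon=(1-\varepsilon)\mu+\varepsilon\delta_R$ satisfies*

$$\limsup_{\varepsilon\to0}\lambda_1(\nu_\varepsilon)\le\lambda_1(\mu)-\frac{\Gamma}{4e}.$$

*Proof.* After multiplying all matrices by a scalar, $\lambda_1(\mu)=0$. Put $n=\lfloor1/\varepsilon\rfloor$ and condition on the $J$ positions among the first $n$ at which $R$ is inserted. Submultiplicativity and (2.1) bound the conditional mean of $\log\|B^{(n)}\|$ by $(J+1)\,o(n)$, uniformly in the positions. Note that $\mathsf EJ\le1$.

If $J=1$, then $B^{(n)}=YRX$ for $\mu$-products $X,Y$ of lengths $i,i'$. Since $RU\subset L$,

$$\|YRX\|\le\|R\|\big(\|Y|_L\|\,\|X\|+\|Y\|\,\|X^\top|_{U^\perp}\|\big).$$

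The $L^1$ convergence in (2.1) now improves the bound to $-\Gamma\min(i,i')+o(n)$. Moreover $\mathsf P(J=1)\to1/e$, and on this event $\min(i,i')$ has mean $n/4+O(1)$. The claim follows from the infimum formula in (2.1). ∎

### 3.2 Sensitivity of a Simple Top Exponent

**Theorem 3.2 (Hölder continuity in Wasserstein distance).** *Let $\mu$ satisfy (2.2) and $\lambda_1(\mu)>\lambda_2(\mu)$. Let $\mathcal K\subset G$ and assume one of the following:*

*(a) $\mathcal K$ is compact and $RU\not\subset L$ for all $R\in\mathcal K$;*

*(b) $\mathcal K=G$ and $\dim U>\dim L$.*

*Then there are $C,c>0$ such that every law $\nu$ on $\mathcal K$ satisfying (2.2) obeys*

$$|\lambda_1(\nu)-\lambda_1(\mu)|\le C\,\mathsf w(\mu,\nu)^c .$$

The proof is given in Section 4. For the first consequence, equip $G$ with the complete metric $\|A-B\|+\|A^{-1}-B^{-1}\|$. Let $(\mathcal P_p(G),d_p)$, $1\le p<\infty$, be the associated Wasserstein space.

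**Corollary 3.3 (Unbounded laws).** *Let $\mu\in\mathcal P_p(G)$ have a simple top exponent. Then $\lambda_1$ is $d_p$-continuous at $\mu$ if and only if $\dim U>\dim L$. In that case it is pointwise Hölder continuous at $\mu$.*

*Proof.* The function $N$ is $1$-Lipschitz, so (2.2) holds uniformly on the unit ball around $\mu$. Also $\mathsf w\le d_p$. Thus Theorem 3.2(b) gives sufficiency. If $\dim U\le\dim L$, some $R\in G$ maps $U$ into $L$. The laws $\nu_\varepsilon$ of Proposition 3.1 converge to $\mu$ in $d_p$. ∎

**Two uncoupled subsystems.** In the running example, $\lambda_1$ is pointwise Hölder continuous if $m>m'$ and discontinuous if $m\le m'$. Stability is thus decided by the dimensions of the two subsystems, whatever the size of the gap. Since $L\ne\{0\}$ and $U\ne V$, the irreducibility criteria of the Introduction do not apply.

### 3.3 Sensitivity of the Whole Spectrum

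Call $k\in\{1,\dots,d-1\}$ a *gap index* if $\lambda_k(\mu)>\lambda_{k+1}(\mu)$. Let $L_k,U_k\subset\wedge^kV$ be the slow and fast subspaces of the law of $\wedge^kA_1$.

**Theorem 3.4 (Continuity points of the spectrum).** *Let $\mathcal K\subset G$ be compact and let $\mu$ belong to the set $\mathcal P(\mathcal K)$ of laws on $\mathcal K$. The following are equivalent:*

*(i) The map $(\lambda_1,\dots,\lambda_d)\colon\mathcal P(\mathcal K)\to\mathbb R^d$ is weakly continuous at $\mu$.*

*(ii) For each $R\in\mathcal K$, the spectrum of $(1-\varepsilon)\mu+\varepsilon\delta_R$ tends to that of $\mu$ as $\varepsilon\to0$.*

*(iii) $(\wedge^kR)U_k\not\subset L_k$ for every gap index $k$ and every $R\in\mathcal K$.*

*If they hold, then $|\Lambda_k(\nu)-\Lambda_k(\mu)|\le C\,\mathsf w(\mu,\nu)^c$ for all gap indices $k$ and all $\nu\in\mathcal P(\mathcal K)$.*

*Proof.* Clearly (i) implies (ii). The law of $\wedge^kA_1$ has top exponent $\Lambda_k$ and gap $\lambda_k-\lambda_{k+1}$, so Proposition 3.1 shows that (ii) implies (iii).

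Assume (iii). Since $\wedge^k$ is Lipschitz on $\mathcal K$, Theorem 3.2(a) gives the Hölder estimate at each gap index. The functions $\Lambda_0=0$ and $\Lambda_d=\int\log|\det|\,d\nu$ are also continuous. Between consecutive indices of these kinds, $k\mapsto\Lambda_k(\mu)$ is affine, while $k\mapsto\Lambda_k(\nu)$ is always concave. Hence every $\Lambda_k$ is lower semicontinuous at $\mu$. By (2.1) it is an infimum of continuous functions, so it is also upper semicontinuous. ∎

**Corollary 3.5 (Supports need not converge).** *For every compactly supported $\mu$, the conclusions of Theorem 3.4 hold on some fixed compact neighborhood $\mathcal K$ of $\operatorname{supp}\mu$.*

*Proof.* Condition (iii) is open in $R$. For $R\in\operatorname{supp}\mu$ we have $(\wedge^kR)U_k=U_k\not\subset L_k$. ∎

**Example 3.6 (An irreducible point of discontinuity).** Let $A=a\otimes a'$ on $\mathbb R^2\otimes\mathbb R^2$. Here $a,a'$ are independent, with compactly supported Zariski dense laws in $\mathrm{SL}_2(\mathbb R)$ and top exponents $\chi>\chi'>0$. The action is irreducible, so $\lambda_1$ is continuous. In $\wedge^2V$ we have

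$$U_2=\mathrm{Sym}^2\mathbb R^2\otimes\wedge^2\mathbb R^2,\qquad L_2=\wedge^2\mathbb R^2\otimes\mathrm{Sym}^2\mathbb R^2 .$$

The flip $x\otimes y\mapsto y\otimes x$ exchanges these spaces. Thus $\lambda_2$ is discontinuous as soon as $\mathcal K$ contains the flip.

## 4 Growth Under Perturbed Laws

We now prove Theorem 3.2. Multiplying all matrices by a scalar changes $M$ and $\mathsf w$ by bounded factors, so we assume

$$\lambda_1(\mu)=0,\qquad\lambda_2(\mu)=-4\gamma<0 .$$

Let $\mathcal C(\delta)$ be the set of laws $\rho$ on the closed $\delta$-neighborhood of $\mathcal K$ in $G$ such that $\mathsf w(\mu,\rho)\le\delta$ and $\int N^\theta d\rho\le M+\delta$. Constants $C,c>0$ depend only on $\mu,\mathcal K,\theta,M$, and $\delta$ is always sufficiently small. Fix

$$b=\min\Big(\frac1{25},\frac{\theta\gamma}{48\log(2M)}\Big).$$

A nonzero vector $v$ is called *$r$-good* if $\operatorname{dist}(v,L)\ge r|v|$.

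### 4.1 Drift Estimates

The first lemma is proved in Appendix A.

**Lemma 4.1 (The reference law).** *There are $\beta\in(0,\theta/8]$, $r_0>0$ and even functions*

$$g(v)=\log\operatorname{dist}(v,L)+\psi([v+L]),\qquad h(v)=\log|v|+h_0(v/|v|),$$

*where $\psi$ is $\beta$-Hölder on the projective space of $V/L$ and $h_0$ is $\beta$-Hölder, with the following properties.*

*(i) $\mathcal T_\mu g=g$ outside $L$, and $\mathcal T_\mu h-h\le-2\gamma$ at nonzero vectors which are not $r_0$-good.*

*(ii) For each $v$ and $m$, with probability at least $1-Ce^{-cm}$,*

$$\|A^{(m)}\|\le e^{\gamma m/50},\qquad\|\wedge^2A^{(m)}\|\le e^{-\gamma m},\qquad|A^{(m)}v|\ge e^{-\gamma m/50}\operatorname{dist}(v,L).$$

*(iii) For each law in $\mathcal C(\delta)$, $\mathsf P(\|\wedge^2B^{(n)}\|>e^{-\gamma n})\le C/n$.*

We interpolate between $g$, which is singular on $L$, and $h$. For a small constant $\alpha\in(0,\beta]$ put

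$$\kappa=\delta^{\alpha b},\qquad\Phi=\frac1\alpha\log\big(e^{\alpha g}+\kappa e^{\alpha h}\big),\qquad q=\frac{\kappa e^{\alpha h}}{e^{\alpha g}+\kappa e^{\alpha h}},$$

with $e^{\alpha g}=0$ on $L$. Then $|\Phi(v)-\log|v||\le C|\log\delta|$. The function $q$ measures closeness to $L$:

$$q\le C\kappa r^{-\alpha}\ \text{ at $r$-good vectors},\qquad q\ge c\ \text{ at vectors which are not $2\delta^b$-good}. \tag{4.1}$$

**Lemma 4.2 (Uniform drift).** *If $\alpha$ is fixed small enough, every $\rho\in\mathcal C(\delta)$ satisfies*

$$-C(q+\kappa)\le\mathcal T_\rho\Phi-\Phi\le-\gamma q+C\kappa,\qquad\mathcal T_\rho q\le q+C\kappa . \tag{4.2}$$

*Moreover, $\mathcal T_\rho h-h\le-\gamma$ at nonzero vectors which are not $r_0$-good. For $v_n=B^{(n)}v_0$, with $v_0$ a unit vector independent of the matrices,*

$$\mathsf E(\log|v_n|)_-\le C\sum_{i<n}\big(\mathsf Eq(v_i)+\kappa\big)+C|\log\delta|\sqrt n . \tag{4.3}$$

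*Proof.* First take $\rho=\mu$. Put $\varphi(z)=\log(1+e^z)$ and $z=\alpha(h-g)+\log\kappa$. Outside $L$ we have $\Phi=g+\varphi(z)/\alpha$ and $q=\varphi'(z)$. One step changes $z$ by at most $\alpha(2\ell(A)+C)$. Also $|\varphi'''|\le\varphi''\le\varphi'$, and hence $\varphi''(z+y)\le e^{|y|}\varphi''(z)$. Taylor's formula, (2.2) and $\mathcal T_\mu g=g$ give

$$\mathcal T_\mu\Phi-\Phi=q\,\big(\mathcal T_\mu h-h+O(\alpha)\big),\qquad\mathcal T_\mu q-q=\alpha q(1-q)\big(\mathcal T_\mu h-h+O(\alpha)\big).$$

These identities also hold on $L$, where $q=1$. Fix $\alpha$ so that the $O(\alpha)$ terms have modulus at most $\gamma$. Then (4.2) follows from Lemma 4.1(i) at vectors which are not $r_0$-good, and from $q\le C\kappa$ at the others.

On the unit sphere, $e^{\alpha g}$ and $e^{\alpha h}$ are $\alpha$-Hölder. For the former, use that the projective distance of $x,x'\in V/L$ is at most $|x-x'|/\max(|x|,|x'|)$. Thus $\Phi$ and $q$ are $\alpha$-Hölder there with constant $C/\kappa$. By Lemma 2.1, replacing $\mu$ with $\rho$ changes their drifts by at most $C\delta^\alpha/\kappa\le C\kappa$. It changes the drift of $h$ by at most $C\delta^\alpha$.

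Finally, $\Phi(v_n)-\Phi(v_0)$ is the sum of the drifts and of a martingale whose increments have variance at most $C|\log\delta|^2$. This gives (4.3). ∎

Integrating (4.2) against the stationary law $\eta$ of (F1), we obtain

$$\lambda_1(\rho)\le-\gamma\int q\,d\eta+C\kappa . \tag{4.4}$$

This proves the upper bound in Theorem 3.2. Both lemmas also apply to the transposed laws, with $U^\perp$ in place of $L$. We choose $\alpha$ to work for both.

### 4.2 Long Products

Let $X\in G$, let $u',s'$ be unit vectors, and put $u=Xu'/|Xu'|$ and $s=X^\top s'/|X^\top s'|$. The inequality $|Xv\wedge Xu'|\le\|\wedge^2X\|\,|v|$ and its transpose give

$$\|(I-uu^\top)X\|\le\frac{\|\wedge^2X\|}{|Xu'|},\qquad\|X(I-ss^\top)\|\le\frac{\|\wedge^2X\|}{|X^\top s'|}. \tag{4.5}$$

With $\sigma=\langle u,Xs\rangle$, the sum of these two bounds dominates $\|X-\sigma us^\top\|$. Below, laws of unit vectors are understood up to sign.

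**Proposition 4.3 (Structure of long products).** *For every $c_*>0$ there is $c'>0$ such that the following holds for small $\delta$, with $\varepsilon=\delta^{c'}$ and $r=\delta^b$. Let $\rho\in\mathcal C(\delta)$ satisfy $\lambda_1(\rho)\ge-\delta^{c_*}$. Let $\eta,\eta^*$ be the laws given by (F1) for $\rho,\rho^\top$.*

*(i) A $\rho$-product $X$ of length $n\ge1/\delta$ can be coupled with $u\sim\eta$ and $s\sim\eta^*$ so that, with probability at least $1-\varepsilon$,*

$$\|X-\sigma us^\top\|\le e^{-\gamma n/2}\quad\text{for some }\sigma\text{ with }|\sigma|\ge e^{-\varepsilon n}.$$

*(ii) The vector $u\sim\eta$ is $r$-good with probability at least $1-\varepsilon$. For $s\sim\eta^*$ and each $r$-good $v$,*

$$\mathsf P\big(|\langle s,v\rangle|<r^{1/2}\operatorname{dist}(v,L)\big)\le\varepsilon .$$

*(iii) For independent $u\sim\eta$, $s\sim\eta^*$ and each $R$ in the $\delta$-neighborhood of $\mathcal K$,*

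$$\mathsf P\big(|\langle s,Ru\rangle|<\delta^d/N(R)\big)\le\varepsilon .$$

*Proof.* Call an event *likely* if its complement has probability at most a fixed positive power of $\delta$. Given a $\rho$-product $X$, draw $u'\sim\eta$ and $s'\sim\eta^*$ independently of it, and define $u,s$ as in (4.5). By stationarity, $u\sim\eta$ and $s\sim\eta^*$. By (4.4),

$$\int q\,d\eta\le C(\delta^{c_*}+\kappa). \tag{4.6}$$

(i) By (4.3) and (4.6), $\mathsf E(\log|Xu'|)_-\le\varepsilon_0^2n$, where $\varepsilon_0\ge\delta^{1/4}$ is a positive power of $\delta$. So $|Xu'|\ge e^{-\varepsilon_0n}$ is likely, and so is the same bound for $|X^\top s'|$. Lemma 4.1(iii) and (4.5) give the approximation. Then $|\sigma|\ge|Xu'|-e^{-\gamma n/2}\ge e^{-2\varepsilon_0n}$.

(ii) The first claim follows from (4.1) and (4.6). By transposition, $|\Pi_Us'|\ge r$ is likely.

For the second claim let $|v|=1$, and let $X$ have length $m=\lceil6\gamma^{-1}\log(1/r)\rceil$. Couple each factor $B_i$ optimally with $A_i\sim\mu$. Outside an event of probability $m\delta^{1/2}+(2M)^m\delta^{\theta/4}$, we have $\|A_i-B_i\|\le\delta^{1/2}$ for all $i$ and $\prod_i2N(A_i)\le\delta^{-1/4}$. By the choice of $b$ and telescoping, it is therefore likely that

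$$\|X-A^{(m)}\|\le m\delta^{1/4}\le r^6 .$$

By Lemma 4.1(ii) and its transpose, it is then likely that

$$\|X\|\le2r^{-1/8},\quad\|\wedge^2X\|\le r^5,\quad|X^\top s'|\ge\tfrac12r^{9/8},\quad|Xv|\ge\tfrac12r^{1/8}\operatorname{dist}(v,L).$$

Now (4.5) gives $|Xv|\le2r^{-1/8}|\langle s,v\rangle|+r^3$. Since $\operatorname{dist}(v,L)\ge r$, the claim follows. Its transposed form reads:

$$\text{if }|\Pi_Uf|\ge r|f|,\text{ then }|\langle f,u\rangle|\ge r^{1/2}|\Pi_Uf|\text{ is likely.} \tag{4.7}$$

(iii) In case (a), compactness provides a unit vector $f\in L^\perp$ with $|\Pi_UR^\top f|\ge c$, uniformly in $R$. By (4.7), it is likely that $\operatorname{dist}(Ru,L)\ge cr^{1/2}$. Then $Ru$ is $r$-good. Applying (ii) conditionally on $u$ shows that $|\langle s,Ru\rangle|\ge cr\ge\delta^d$ is likely.

In case (b), put $j=\dim U$ and $i=d-\dim L$, so that $i+j>d$. Let $\mathbf U$ and $\mathbf S$ be independent matrices whose columns are $j$ independent copies of $u$ and $i$ independent copies of $s$, respectively. For each column of $\mathbf U$, some unit vector of $U$ is orthogonal to all preceding columns. By (4.7), it is likely that each column has distance at least $r^{1/2}$ from the span of its predecessors. The least singular value of $\mathbf U$ is then at least $cr^{d/2}$. By (ii), the same bound is likely for $\mathbf S$.

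Since $i+j>d$, the ranges of $R\mathbf U$ and $\mathbf S$ share a unit vector $y=R\mathbf Ux$. On the likely event just described, $|x|\le CN(R)r^{-d/2}$ and $|\mathbf S^\top y|\ge cr^{d/2}$. Hence some entry of $\mathbf S^\top R\mathbf U$ has modulus at least $cr^d/N(R)\ge\delta^d/N(R)$.

Let $p$ be the probability in (iii). Two applications of Jensen's inequality, as in the usual count of complete bipartite subgraphs, show that all $ij$ entries are smaller than $\delta^d/N(R)$ in modulus with probability at least $p^{ij}$. Thus $p$ is at most a positive power of $\delta$. ∎

### 4.3 Almost Invariant Subspaces

A subspace $F$ is *$\tau$-almost invariant* for $\nu$ if

$$\nu\big(\|\Pi_{F^\perp}B\,\Pi_F\|>e^{-\tau}\big)\le1/\tau .$$

This property is preserved when $\tau$ decreases.

**Lemma 4.4 (Slow vectors produce almost invariant subspaces).** *Given $d$, $\gamma$ and $M_1$, there are $p_*,c_0,t_0>0$ with the following property. Let $\nu$ be a law on the invertible maps of a Euclidean space of dimension at most $d$, with $\int\ell\,d\nu\le M_1$. Suppose that an integer $t\ge t_0$ and a unit vector $v$ satisfy*

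$$\mathsf P\big(|B^{(t)}v|>e^{-\gamma t/2}\big)\le p_* . \tag{4.8}$$

*Then there is a nonzero $c_0t$-almost invariant subspace $F$ with $\mathsf P(\|B^{(t)}|_F\|>e^{-\gamma t/4})\le1/2$.*

*Proof.* Put $p_j=(10d)^{j-d-1}$, $p_*=p_1$ and $H=\max(1,M_1/p_1)$. Further put

$$c_0=\min\Big(\frac12,\frac{\gamma}{25dH}\Big),\qquad\tau=\lceil c_0t\rceil,\qquad Q=e^{H\tau},\qquad y_j=Q^{6(j-1)}e^{-\gamma t/2}.$$

By Markov's inequality, $\prod_{n\le\tau}N(B_n)\le Q$ except with probability $p_1$.

Call a unit vector $w$ *$j$-slow* if $\mathsf P(|B^{(t)}w|>y_j)\le p_j$. Let $j\ge1$ be maximal such that there are $j$ orthonormal $j$-slow vectors $w_1,\dots,w_j$, and let $F$ be their span. Except with probability $dp_j\le1/10$, we have $\|B^{(t)}|_F\|\le\sqrt d\,y_j\le e^{-\gamma t/4}$ for large $t$.

It remains to prove almost invariance. Consider the martingales

$$Z^i_n=\mathsf P\big(|B^{(t)}w_i|>y_j\mid B_1,\dots,B_n\big).$$

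By Doob's inequality, there is an event $\Omega_0$ of probability at least $1/2$ on which $\prod_{n\le\tau}N(B_n)\le Q$ and $Z^i_n\le4dp_j$ for all $i\le j$ and $n\le\tau$.

Fix an outcome in $\Omega_0$ and put $w=B^{(n)}w_i$, so that $|w|\le Q$. Let $Y$ be a fresh product of length $t$. Splitting off its last $n$ factors shows that $|Yw|\le Qy_j$ except with probability $4dp_j+p_1$. Also $|Y\Pi_Fw|\le dQy_j$ except with probability $dp_j$. Therefore

$$\mathsf P\big(|Y\Pi_{F^\perp}w|>(d+1)Qy_j\big)\le p_{j+1}.$$

If $|\Pi_{F^\perp}w|\ge Q^{-4}$, the normalization of this vector is $(j+1)$-slow. So are $w_1,\dots,w_j$, contradicting maximality. Hence on $\Omega_0$,

$$\|\Pi_{F^\perp}B^{(n)}\Pi_F\|\le\sqrt d\,Q^{-4}\qquad(0\le n\le\tau).$$

In particular, $\Pi_FB^{(n-1)}\colon F\to F$ has an inverse of norm at most $2Q$. The identity

$$\Pi_{F^\perp}B_n\Pi_F\,B^{(n-1)}\Pi_F=\Pi_{F^\perp}B^{(n)}\Pi_F-\Pi_{F^\perp}B_n\Pi_{F^\perp}B^{(n-1)}\Pi_F$$

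now gives $\|\Pi_{F^\perp}B_n\Pi_F\|\le4\sqrt d\,Q^{-2}\le e^{-\tau}$ for $1\le n\le\tau$. If a single matrix violates this last bound with probability $p$, independence yields $(1-p)^\tau\ge1/2$. Thus $p\le1/\tau$. ∎

### 4.4 The Lower Bound

*Proof of Theorem 3.2.* We prove the following statements by downward induction on $j$.

> $(\mathrm I_j)$ There is $c_j>0$ such that, for all small $\delta$, the following holds. If $\nu\in\mathcal C(\delta)$ has an invariant subspace of dimension at least $j$ containing no $\delta^b$-good vector, then $\lambda_1(\nu)\ge-\delta^{c_j}$.

For $j>\dim L$ this is vacuous, since such a subspace would meet $L^\perp$ nontrivially. Statement $(\mathrm I_0)$, applied to the zero subspace, and (4.4) prove the theorem for small $\mathsf w(\mu,\nu)$. For the remaining $\nu$ it suffices that $|\lambda_1(\nu)|\le\theta^{-1}\log M$.

Assume $(\mathrm I_{j+1})$, and let $\nu$ and the invariant subspace $F_0$ be as in $(\mathrm I_j)$. Write $|v|_0=\operatorname{dist}(v,F_0)$ for the quotient norm. Put

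$$\delta_1=\kappa^{1/4},\qquad r_1=\delta_1^b,\qquad n_1=\lceil\delta_1^{-2}\rceil .$$

Let $\varepsilon=\delta_1^{c'}$ be given by Proposition 4.3 for the class $\mathcal C(\delta_1)$ and $c_*=c_{j+1}$. Set

$$K=\min\big(\delta_1^{-1/5},\varepsilon^{-1/3}\big).$$

Thus $K$ is a positive power of $1/\delta$, and $K^5\le1/\delta_1\le\sqrt n$ for $n\ge n_1$.

From now on *good* means $r_1$-good. Since $F_0$ contains no $\delta^b$-good vector,

$$|v|_0\ge\operatorname{dist}(v,L)-\delta^b|v|. \tag{4.9}$$

In particular, $|v|_0\ge r_1|v|/2$ for good $v$. For $n\ge n_1$ consider the property

$$\mathrm G(n):\qquad\mathsf P\big(|B^{(n)}v|_0<e^{-n/K}\big)\le K^{-1/2}\quad\text{for all good unit vectors }v.$$

For such $v$ we always have $\log|B^{(n)}v|_0\ge-\sum_{i\le n}\ell(B_i)-\log(2/r_1)$, and the right side has $L^2$ norm at most $Cn$. By the Cauchy–Schwarz inequality, $\mathrm G(n)$ implies

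$$\mathsf E\log|B^{(n)}v|_0\ge-CnK^{-1/4}\quad\text{for all good unit vectors }v. \tag{4.10}$$

**Step 1: $\mathrm G(n)$ holds for $n_1\le n\le\delta_1^{-3}$.**

Let $v_i=B^{(i)}v$. By (4.1), $q(v)\le\delta_1$. By (4.2), $\mathsf Eq(v_i)\le C\delta_1$ for $i\le n$. Then (4.3) gives $\mathsf E(\log|v_n|)_-\le C|\log\delta|\,\delta_1n$. Hence $|v_n|\ge e^{-n/(2K)}$ except with probability $1/K$. By (4.1) and (4.9),

$$|v_n|_0\ge\delta^b|v_n|\ge e^{-n/(2K)}|v_n|$$

except with probability $C\delta_1$. This proves $\mathrm G(n)$.

**Step 2: Let $n\ge n_1$ and $\tau=n/K$. If some $\tau$-almost invariant $F\supsetneq F_0$ contains no good vector, then $\mathrm G(n)$ holds.**

*A reducible comparison law.* The set

$$\mathcal F=\big\{B:\ \|\Pi_{F^\perp}B\Pi_F\|\le e^{-\tau},\ N(B)\le n^{2/\theta}\big\}$$

has $\nu$-measure at least $1-2/\tau$. For $B\in\mathcal F$ put $\tilde B=B-\Pi_{F^\perp}B\Pi_F$. Since $\tau\ge K^4\sqrt n$, this matrix is invertible and $N(\tilde B)\le(1+1/\tau)N(B)$. It preserves $F$.

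Let $\rho$ be the law of $\tilde B$ when $B\sim\nu(\cdot\mid\mathcal F)$. Then $\rho\in\mathcal C(\delta+C/\tau)\subset\mathcal C(\delta_1)$. By $(\mathrm I_{j+1})$ we have $\lambda_1(\rho)\ge-\delta_1^{c_{j+1}}$, so Proposition 4.3 applies to $\rho$.

*Decomposition into runs.* With $p=K^2/n\ge2/\tau$, write

$$\nu=(1-p)\,\nu(\cdot\mid\mathcal F)+p\,\nu',$$

where $\nu'$ is a law on $\operatorname{supp}\nu$. Mark each index independently with probability $p$. Draw the marked factors from $\nu'$ and the others from $\nu(\cdot\mid\mathcal F)$. This gives

$$B^{(n)}=X_JR_J\cdots X_1R_1X_0,$$

where the $R_i$ are the marked factors and $X_i$ is a run of $m_i$ unmarked ones. Except with probability $C/K$,

$$J\le2K^2\qquad\text{and}\qquad n/K^5\le m_i\le n/K^{3/2}\quad\text{for all }i. \tag{4.11}$$

Indeed, $J$ has mean $K^2$ and variance at most $K^2$. A short run occurs with probability at most $CK^2\cdot pn/K^5=C/K$. A long run occurs with probability at most $(1+K^2)e^{-\sqrt K}$.

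*The runs are nearly of rank one.* Condition on marks satisfying (4.11), so that $m_i\ge\sqrt n\ge1/\delta_1$. Replacing each factor $B$ of $X_i$ by $\tilde B$ gives a $\rho$-product $\tilde X_i$. The sum of $\log(2N(B))$ over the run has mean at most $Cm_i\le\tau/8$ and variance at most $Cm_i$. All these sums are therefore at most $\tau/4$, except with probability $Cn/\tau^2\le1/K$. Telescoping then gives $\|X_i-\tilde X_i\|\le e^{-\tau/2}$.

Apply Proposition 4.3(i) independently to each $\tilde X_i$, obtaining $u_i,s_i,\sigma_i$. The variables $u_{i-1},R_i,s_i$ are independent, so Proposition 4.3(iii) applies at each mark, conditionally on $R_i$. Proposition 4.3(ii) applies to $s_0$ and to $u_J$. Unconditionally, all $n$ factors satisfy $N\le n^{2/\theta}$ except with probability $C/n$.

Thus, for a given good unit vector $v$, the following hold outside an event of probability $C/K+CK^2\varepsilon\le K^{-1/2}$:

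$$X_i=\sigma_i(u_is_i^\top+E_i),\qquad\|E_i\|\le e^{-c\sqrt n},\qquad|\sigma_i|\ge e^{-\varepsilon m_i},$$

$$\|R_i\|\le n^C,\qquad|\langle s_i,R_iu_{i-1}\rangle|\ge n^{-C},\qquad|\langle s_0,v\rangle|\ge n^{-C},\qquad u_J\text{ is good}.$$

*Multiplying the runs.* On this event we claim that

$$X_iR_i\cdots X_0v=z_i(u_i+e_i),\qquad|e_i|\le e^{-c\sqrt n/2},\qquad|z_i|\ge\prod_{l\le i}\frac{|\sigma_l|}{2n^C}.$$

To see this inductively, put $w=v$ if $i=0$ and $w=R_i(u_{i-1}+e_{i-1})$ otherwise. Then $|w|\le2n^C$ and $|\langle s_i,w\rangle|\ge n^{-C}/2$, and

$$X_iw=\sigma_i\langle s_i,w\rangle\Big(u_i+\frac{E_iw}{\langle s_i,w\rangle}\Big).$$

This proves the claim. Since $u_J$ is good, $|u_J+e_J|_0\ge1/n$. Using $\varepsilon\le K^{-3}$ and $K\le n^{1/10}$, we conclude that

$$\log|B^{(n)}v|_0\ge-\varepsilon n-CK^2\log n\ge-n/K .$$

**Step 3: Continuation in time.**

Call an integer $t\ge n_1$ *trapping* if (4.8) holds for the law induced on $V/F_0$ and some unit vector of that space.

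Suppose that $t$ is trapping and $\mathrm G(t)$ holds. Let $F\supsetneq F_0$ be the preimage of the subspace given by Lemma 4.4. It is $c_0t$-almost invariant for $\nu$. Each unit vector $v\in F$ satisfies $|B^{(t)}v|_0\le e^{-\gamma t/4}$ with probability at least $1/2$. By $\mathrm G(t)$, therefore, $F$ contains no good vector. Step 2 gives $\mathrm G(n)$ for $n_1\le n\le c_0Kt$, and in particular for $n_1\le n\le2\sqrt K\,t$.

Start from Step 1 and increase $t$ by one at a time. If every $t\ge n_1$ is trapping, then (4.10) holds for all $n\ge n_1$, and so $\lambda_1(\nu)\ge-CK^{-1/4}$. Otherwise let $t$ be the first integer $\ge n_1$ which is not trapping. Then

$$\mathrm G(n)\text{ holds for }n_1\le n\le\sqrt K\,t. \tag{4.12}$$

This follows from Step 1 if $t=n_1$, and from the preceding paragraph applied to $t-1$ otherwise.

**Step 4: Renewal at a time which is not trapping.**

Let $v\perp F_0$ be a unit vector and $v_i=B^{(i)}v$. Then $\mathsf P(|v_t|>e^{-\gamma t/2})>p_*$. If none of $v_0,\dots,v_{t-1}$ is good, each of the first $t$ drifts of $h$ is at most $-\gamma$, by Lemma 4.2. The martingale part of $h(v_t)$ has variance at most $Ct$. By Chebyshev's inequality, the probability that no such $v_i$ is good and $|v_t|>e^{-\gamma t/2}$ is at most $C/t\le p_*/2$.

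So a good vector is reached before time $t$ with probability at least $p_*/2$. In case of failure, replace $v_t$ by $\Pi_{F_0^\perp}v_t$ and repeat. This does not alter the trajectory in $V/F_0$. We obtain a stopping time $S$ with $\mathsf ES\le2t/p_*$ at which $B^{(S)}v+F_0$ has a good representative.

Put $n=\lfloor\sqrt K\,t/2\rfloor$. By Wald's identity, the expected decrease of $\log|\cdot|_0$ up to time $\min(S,n)$ is at most $Ct$. On $\{S\le n\}$, apply (4.10) and (4.12) to the good representative for the remaining $2n-S$ steps. On $\{S>n\}$, which has probability at most $Ct/n$, the next $n$ steps lose at most $Cn$ in conditional mean. Altogether,

$$\mathsf E\log|B^{(2n)}v|_0\ge-Ct-CnK^{-1/4}\ge-CnK^{-1/4}.$$

This holds uniformly over the unit vectors of $V/F_0$. Iterating over blocks of length $2n$ gives $\lambda_1(\nu)\ge-CK^{-1/4}$ in this case too.

Since $K$ is a positive power of $1/\delta$, statement $(\mathrm I_j)$ follows. ∎

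## 5 Summary

On any compact set of invertible matrices, the Lyapunov spectrum is weakly discontinuous at a law exactly when one admissible matrix maps a fast subspace into the corresponding slow subspace at some spectral gap. At all other laws, the partial sums of exponents at the gaps are pointwise Hölder continuous in Wasserstein distance. For unbounded laws, the same dichotomy holds for a simple top exponent and is decided by comparing two dimensions.

The Hölder exponents obtained depend on the reference law, and we make no claim that they are optimal. Two refinements are not treated here: the whole spectrum of unbounded laws, and continuity of a multiple top exponent considered separately from the other exponents.

## Appendix A. Proof of Lemma 4.1

Let $a^{(n)}$ be the map induced by $A^{(n)}$ on $V/L$. The slow subspace of this quotient is zero. Otherwise, by (F3), its preimage would be larger than $L$ and have negative top exponent, contradicting (F2). Hence every nonzero vector of $V/L$ has exponent $0$.

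By the ergodic theorem, $\phi(x)=\mathsf E\log(|a^{(1)}x|/|x|)$ then has integral $0$ under every stationary law. Limit points of Cesàro averages of the transition laws are stationary, so $\frac1n\mathsf E\log|a^{(n)}x|\to0$ uniformly over unit vectors $x$. We can therefore fix $n_0$ such that

$$\mathsf E\log\|A^{(n_0)}\|\le\frac{\gamma n_0}{100},\qquad\mathsf E\log\|\wedge^2A^{(n_0)}\|\le-3\gamma n_0,\qquad\inf_{|x|=1}\mathsf E\log|a^{(n_0)}x|\ge-\gamma n_0,$$

and also $\mathsf E\log\|A^{(n_0)}|_L\|\le-3\gamma n_0$ if $L\ne\{0\}$.

(i) We follow Le Page [15]. Use the projective distance $|x\wedge x'|/(|x||x'|)$ on $V/L$. For two distinct directions, let $Y$ be the logarithm of the factor by which $a^{(n_0)}$ changes their distance. Then $\mathsf EY\le-\gamma n_0$ and $|Y|\le4\sum_{i\le n_0}\ell(A_i)$. For small $\beta$ we get, uniformly in the two directions,

$$\mathsf Ee^{\beta Y}\le1-\beta\gamma n_0+C\beta^2<1 .$$

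For unit vectors $v,v'$ we also have

$$\big|\log|Av|-\log|Av'|\big|\le\beta^{-1}N(A)^{2\beta}|v-v'|^\beta, \tag{A.1}$$

so $\phi$ is $\beta$-Hölder. The Hölder seminorms of $\mathcal T_\mu^n\phi$ thus decay geometrically, and these functions have stationary mean zero. The series $\psi=\sum_{n\ge0}\mathcal T_\mu^n\phi$ converges to a $\beta$-Hölder solution of $\psi-\mathcal T_\mu\psi=\phi$. This is the identity $\mathcal T_\mu g=g$. If $\dim V/L=1$, simply take $\psi=0$.

Next put $h(v)=n_0^{-1}\sum_{i<n_0}\mathsf E\log|A^{(i)}v|$. By (A.1) it has the required form, and

$$\mathcal T_\mu h(v)-h(v)=n_0^{-1}\,\mathsf E\log\big(|A^{(n_0)}v|/|v|\big).$$

This is a continuous function of the direction of $v$, and it is at most $-3\gamma$ on $L$. The existence of $r_0$ follows.

(ii) For the two upper bounds, split the product into independent blocks of length $n_0$ and one shorter block. Then use submultiplicativity and Chernoff's inequality, which applies by (2.2).

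For the lower bound let $v\notin L$. The process $g(A^{(m)}v)$ is a martingale with increments bounded in modulus by $\ell(A_m)+C$. Their conditional exponential moments are at most $e^{Cs^2}$ for small parameters $s$. Hence the martingale decreases by more than $\gamma m/100$ in $m$ steps with probability at most $e^{-cm}$. Since $\psi$ is bounded and $|A^{(m)}v|\ge\operatorname{dist}(A^{(m)}v,L)$, the bound follows.

(iii) Weak convergence and the uniform moment bound imply $\mathsf E\log\|\wedge^2B^{(n_0)}\|\le-2\gamma n_0$ for all laws in $\mathcal C(\delta)$, once $\delta$ is small. Split into blocks as in (ii) and apply Chebyshev's inequality. ∎
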